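\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\numberwithin{equation}{section}

\title{A Short Proof That Nice Partitions of\\
Signed-Graphic Arrangements Are Inductive Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inductive factorization of a hyperplane arrangement is a nice
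partition that can be taken apart by deletion and restriction.
Liang, Wang and Zhou proved that all nice partitions of signed-graphic
arrangements are of this kind, over any field of characteristic other
than \(2\). We give a short proof that starts from the definitions and
uses only linear algebra. A shortest-cycle argument at one vertex
without a loop replaces their classification of parts and their
analysis of excluded signed graphs. We also prove the deletion step
directly, and show that the general criterion previously cited for it
fails for some arrangements that are not signed-graphic.
\end{abstract}

\section{Introduction}

Let \(\K\) be a field of characteristic other than \(2\). All
arrangements in this note are finite sets of linear hyperplanes.
A signed graph \(\Sigma=(G^+,G^-,L)\) on a finite set \(V\) is given by
simple graphs \(G^+\) and \(G^-\) on \(V\) together with a set
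\(L\subseteq V\) of looped vertices. Its \emph{signed-graphic
arrangement} \(\A(\Sigma)\) in \(\K^V\) has the defining forms
\[
 x_v-x_w\quad(vw\in E(G^+)),\qquad
 x_v+x_w\quad(vw\in E(G^-)),\qquad
 x_v\quad(v\in L).
\]

A partition of an arrangement is \emph{nice} if hyperplanes taken from
different parts always have linearly independent forms, and every
nonempty localization meets some part in exactly one hyperplane.
These partitions were introduced by Terao~\cite{Terao}, who showed
that they correspond to tensor factorizations of the Orlik--Solomon
algebra as a graded vector space. Jambu and Paris~\cite{JP} singled out
the \emph{inductive factorizations}, whose definition we recall in
Subsection~\ref{subsec:inductive}, and showed that an arrangement with
such a partition is free. Some nice arrangements have no inductive
factorization, even among reflection arrangements \cite{HRreflection}.

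For signed-graphic arrangements, Bailey~\cite[Conjecture~4.5]{Bailey}
conjectured that a nice partition exists only if an inductive
factorization does. He verified this for the arrangements between the
Weyl arrangements of types \(A_{n-1}\) and \(B_n\). For ordinary graphs,
Liang, Wang and Zhao~\cite{LWZhao} showed that each nice partition comes
from a maximal modular chain. Liang, Wang and
Zhou~\cite[Theorem~1.1]{LWZ} then settled the conjecture by proving the
theorem below. Building on their result, Liang~\cite{Liang} has
described all nice partitions of signed-graphic arrangements. Our
purpose is to give a simpler proof of the theorem.

\begin{theorem}\label{thm:main}
For every finite signed graph \(\Sigma\), each nice partition of
\(\A(\Sigma)\) is an inductive factorization.
\end{theorem}

\begin{corollary}[\cite{LWZ}]\label{cor:free}
If \((\pi_1,\ldots,\pi_r)\) is a nice partition of \(\A(\Sigma)\), then
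every arrangement over \(\K\) with the same intersection lattice as
\(\A(\Sigma)\) is free, and its nonzero exponents are
\(|\pi_1|,\ldots,|\pi_r|\).
\end{corollary}

As in \cite{LWZ}, the main task is to find a \emph{safe} element at
which to delete and restrict. We also take from that paper the idea of
moving from link to link at a vertex without a loop and summing the
differences of consecutive forms
\cite[Definition~3.3 and Lemmas~3.4--3.5]{LWZ}. There the walk halts when
it enters a part that forms a triangle. Dealing with such parts requires
a classification of all parts, counting arguments, the characteristic
polynomials of several special signed graphs, and a structure theorem
for the double edges.

The new observation is that the walk need not halt. If it never reaches
a safe link, it closes up into a directed cycle, and every such cycle
can be shortened. Thus \emph{every} non-isolated vertex without a loop
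carries a safe link (Lemma~\ref{lem:link}). If there is no such vertex,
a walk through the loops finds a safe loop (Lemma~\ref{lem:loop}).

It remains to see that deleting a safe element preserves niceness.
In \cite{LWZ} this is deduced from a criterion of M\"oller, M\"ucksch and
R\"ohrle~\cite[Proposition~3.4]{MMR} for arbitrary arrangements.
Example~\ref{ex:criterion} shows that the criterion is false in that
generality. For signed-graphic arrangements it follows quickly from the
same two lemmas, so the proof of Theorem~\ref{thm:main} given here
depends on no outside result.

Section~\ref{sec:prelim} sets up notation and proves the elementary
facts we need. Section~\ref{sec:safe} contains the two lemmas on safe
elements, and Section~\ref{sec:main} derives the theorem from them.
Section~\ref{sec:free}, which is not used in the proof, contains the
corollary and the example.

\section{Preliminaries}\label{sec:prelim}

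\subsection{Signed-graphic arrangements}

We name hyperplanes by their defining forms and call them
\emph{elements}. Thus, for a nonzero form \(f\), the statement
\(f\in\A\) means \(\ker f\in\A\). A \emph{flat} of \(\A\) is the set of
elements of \(\A\) lying in some linear space of forms. The flats are
exactly the localizations. For \(S\subseteq\A\), let \(\cl(S)\) be the
set of elements of \(\A\) in the span of \(S\), and let \(\rk S\) be the
dimension of that span. The \emph{line} through distinct elements
\(a,b\) is \(\cl\{a,b\}\).

The \emph{support} of a form is the set of vertices whose variables
occur in it. In a signed-graphic arrangement, the elements \(x_v\) are
the \emph{loops} and the elements \(x_v\pm x_w\) are the \emph{links}.
Deleting an element leaves a signed-graphic arrangement. So does
restricting to an element, because the substitutions \(x_v=0\) and
\(x_v=\pm x_w\) turn each loop or link into a scalar multiple of a loop
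or link in the remaining variables.

\subsection{Nice partitions}

Given a partition \(\pi\) of \(\A\), we call its parts \emph{colours} and
write \(a\sim b\) when \(a\) and \(b\) have the same colour. A set is
\emph{rainbow} if its elements have distinct colours. A
\emph{singleton} of a set is an element whose colour occurs only once in
that set. In these terms, \(\pi\) is nice if and only if
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3.5em]
 \item every rainbow set is linearly independent;
 \item every nonempty flat has a singleton.
\end{enumerate}

Let \(\pi\) be nice. By (N1),
\begin{equation}\label{eq:span}
 \text{if \(T\) is rainbow, then every colour in \(\cl(T)\) occurs in \(T\).}
\end{equation}
Let \(a\sim b\) be distinct. By (N2), their line has a singleton, whose
colour is necessarily different from that of \(a\). As in
\cite[Section~3]{MMR}, we denote it by \(s(a,b)\). Applying
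\eqref{eq:span} to \(\{a,s(a,b)\}\), we see that
\begin{equation}\label{eq:line}
 \text{every element of \(\cl\{a,b\}\) other than \(s(a,b)\) has the colour of \(a\).}
\end{equation}

The next observation also opens the proof of \cite[Lemma~3.2]{LWZ}.

\begin{lemma}\label{lem:support}
In a nice partition of a signed-graphic arrangement, if \(a\) is a link
and \(a\sim b\), then the supports of \(a\) and \(b\) meet.
\end{lemma}

\begin{proof}
We may assume \(a\ne b\). The element \(s(a,b)\) is a linear combination
of \(a\) and \(b\) with two nonzero coefficients. If the supports were
disjoint, it would involve at least three variables.
\end{proof}

\subsection{Inductive factorizations and safe elements}
\label{subsec:inductive}

Let \(\pi\) be a partition of \(\A\), and let \(e\) be an element of a
part \(B\). Write \(\A'=\A\setminus\{e\}\), with induced partition
\(\pi'\), and let \(\A''\) be the restriction of \(\A\) to the hyperplane
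\(e\). Intersection with this hyperplane defines a map
\(\rho:\A\setminus B\to\A''\). If \(\rho\) is a bijection, it carries the
parts other than \(B\) to a partition \(\pi''\) of \(\A''\). The partition
\(\pi\) is an \emph{inductive factorization} if \(\A\) is empty, or if
for some \(e\) the map \(\rho\) is a bijection and both \(\pi'\) and
\(\pi''\) are inductive factorizations \cite[Definition~3.8]{HR}.

The following lemma is due to Jambu and
Paris~\cite[Proposition~2.1]{JP}. We include a proof for completeness.

\begin{lemma}\label{lem:restriction}
If \(\pi\) and \(\pi'\) are nice, then \(\rho\) is a bijection and
\(\pi''\) is nice.
\end{lemma}

\begin{proof}
The elements of \(\A''\) correspond to the lines through \(e\). By (N2),
each such line has an element outside \(B\). If it had two, say \(a\) and
\(b\), then \(a\sim b\) by (N1). By \eqref{eq:line}, removing \(e\) from
the line would then leave a flat of \(\A'\) with no singleton. Hence
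\(\rho\) is a bijection.

A rainbow subset of \(\A\setminus B\) stays rainbow when \(e\) is added,
which gives (N1) for \(\pi''\). A nonempty flat of \(\A''\) has the form
\(\rho(X\setminus B)\) for a flat \(X\supsetneq\{e\}\) of \(\A\), so for
(N2) we need a singleton of \(X\) outside \(B\). If
\(X\cap B\ne\{e\}\), any singleton of \(X\) will do. Otherwise, take a
singleton of the flat \(X\setminus\{e\}\) of \(\A'\).
\end{proof}

\begin{definition}
Let \(\pi\) be a nice partition of \(\A\). A subset \(F\subseteq\A\) is
\emph{stable} if \(s(a,b)\in F\) for all distinct \(a\sim b\) in \(F\).
An element \(e\in F\) is \emph{safe in \(F\)} if it is not of the form
\(s(a,b)\) with \(a,b\in F\).
\end{definition}

For \(F=\A\), these are the safe elements of \cite[Definition~2.3]{LWZ}.
Clearly \(\A\) is stable, every flat of a stable set is stable, and
removing a safe element from a stable set leaves a stable set.

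\section{Safe links and safe loops}\label{sec:safe}

In this section and the next, \(\pi\) is a nice partition of a
signed-graphic arrangement \(\A\). The symbols \(\sim\), \(s\) and \(\cl\)
always refer to \((\A,\pi)\).

\begin{lemma}\label{lem:link}
Let \(F\) be stable, and let \(u\) be a vertex such that \(F\) contains a
link at \(u\) but not the loop \(x_u\). Then some link at \(u\) is safe
in \(F\).
\end{lemma}

\begin{proof}
Let \(A\) be the set of links of \(F\) at \(u\), each written as
\(x_u+y\) with \(y\in\{\pm x_v:v\ne u\}\). These are all the elements of
\(F\) that involve \(x_u\). Among any three of them, one involves a
variable missing from the other two, so no three lie on a line. Hence,
for distinct \(a,b\in A\), the only further element of \(F\) that can
lie on their line is \(b-a\). Stability now gives
\begin{equation}\label{eq:difference}
 a\sim b\quad\Longrightarrow\quad b-a\in F\ \text{ and }\ b-a\not\sim b.
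\end{equation}
For distinct \(a,b\in A\), write \(a\to b\) if \(b-a\in F\) and
\(b-a\sim b\). By \eqref{eq:difference}, \(a\to b\) implies
\(a\not\sim b\).

Suppose that no element of \(A\) is safe in \(F\). Then each \(a\in A\)
equals \(s(b,c)\) for some \(b\sim c\) in \(F\). One of these two, say
\(b\), involves \(x_u\). So \(b\in A\), the element \(c\) is \(b-a\), and
\(a\to b\). It follows that there is a directed cycle. Choose a shortest
one,
\[
 a_0\to a_1\to\cdots\to a_{m-1}\to a_0,
\]
with indices modulo \(m\). Put \(a_i=x_u+y_i\) and \(f_i=a_i-a_{i-1}\).
The \(y_i\) are pairwise distinct, and \(f_i\sim a_i\).

Since \(f_1+\cdots+f_m=0\), condition (N1) forces two of the \(a_i\) to
have the same colour. Rotate the cycle so that \(a_0\sim a_k\) with
\(0<k<m\) and \(k\) as small as possible. Then \(f_1,\ldots,f_k\) have
distinct colours. By \eqref{eq:difference}, the form
\[
 g=a_k-a_0=f_1+\cdots+f_k
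\]
belongs to \(F\), and \(g\not\sim a_k\). Hence \eqref{eq:span} gives
\(g\sim a_t\) for some \(t\) with \(0<t<k\). In particular, \(k\ge2\).
Also \(k\ne m-1\), because \(a_{m-1}\not\sim a_0\).

If \(i,p,q\) are distinct indices and \(a_i\sim a_p-a_q=y_p-y_q\), then
Lemma~\ref{lem:support} shows that \(y_i\) is \(-y_p\) or \(-y_q\). We
apply this to the three relations
\[
 a_t\sim a_k-a_0,\qquad a_0\sim a_k-a_{k-1},\qquad a_k\sim a_0-a_{m-1}.
\]
The first gives \(y_t\in\{-y_0,-y_k\}\). As \(y_t\) differs from \(y_0\)
and \(y_k\), it follows that \(y_k\ne-y_0\). The second and third
therefore give
\[
 y_{k-1}=-y_0,\qquad y_{m-1}=-y_k.
\]
Thus \(y_t\in\{y_{k-1},y_{m-1}\}\), and \(t<k<m\) forces \(t=k-1\). Now
\[
 a_{k-1}-a_{m-1}=y_k-y_0=g\sim a_{k-1},
\]
so \(a_{m-1}\to a_{k-1}\). Then
\(a_{k-1}\to a_k\to\cdots\to a_{m-1}\to a_{k-1}\) is a directed cycle of
length \(m-k+1<m\), a contradiction.
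\end{proof}

The next proof ends by exhibiting a flat that is spanned by loops and
has no singleton. A flat of this kind is also used in
\cite[Lemma~4.9]{LWZ}.

\begin{lemma}\label{lem:loop}
Let \(F\) be a nonempty stable set that contains the loops at both ends
of each of its links. Then some loop is safe in \(F\).
\end{lemma}

\begin{proof}
The set \(W=\{v:x_v\in F\}\) is nonempty. Suppose that no loop is safe in
\(F\), and let \(v\in W\). Then \(x_v\) is the singleton of a line through
two elements of \(F\) of equal colour. One of the two involves \(x_v\),
so it is a link \(b_v=x_v\pm x_w\) with \(w\in W\). Put
\(\varphi(v)=w\). The loop \(x_w\) lies on the same line, so
\eqref{eq:line} gives
\[
 x_w\sim b_v\not\sim x_v.
\]
By Lemma~\ref{lem:support}, no loop other than \(x_v\) or \(x_w\) can
have the colour of \(b_v\). Hence \(x_{\varphi(v)}\) is the only loop of
its colour.

Let \(C\) be the vertex set of a cycle of the map \(\varphi:W\to W\).
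Since \(\varphi(C)=C\), the set \(T=\{x_w:w\in C\}\) is rainbow. By
\eqref{eq:span}, each colour in the flat \(\cl(T)\) is the colour of
\(x_{\varphi(v)}\) for some \(v\in C\). That colour occurs a second time
in \(\cl(T)\), on the link \(b_v\). This contradicts (N2).
\end{proof}

\section{Stable sets and the main theorem}\label{sec:main}

\subsection{Stable sets inherit niceness}

\begin{proposition}\label{prop:stable}
Let \(F\subseteq\A\) be stable.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If \(F\) is nonempty, then some element is safe in \(F\).
 \item The number of colours occurring in \(F\) is at least \(\rk F\).
 \item The partition of \(F\) induced by \(\pi\) is nice.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If some link of \(F\) has an end whose loop is not in \(F\), apply
Lemma~\ref{lem:link}. Otherwise, apply Lemma~\ref{lem:loop}.

(ii) We use induction on \(|F|\), the empty set being trivial. Let \(e\)
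be safe in \(F\), so that \(F'=F\setminus\{e\}\) is stable. If \(e\sim a\)
for some \(a\in F'\), then \(e\) is in the span of the elements \(a\) and
\(s(a,e)\) of \(F'\), so \(\rk F=\rk F'\). If not, \(F\) has one more
colour than \(F'\), while \(\rk F\le\rk F'+1\). In both cases the bound
passes from \(F'\) to \(F\).

(iii) Condition (N1) is inherited from \(\A\). Let \(X\) be a nonempty
flat of \(F\), and let \(T\subseteq X\) contain one element of each colour
occurring in \(X\). Then \(T\) is independent, and \(|T|\ge\rk X\) by (ii)
applied to the stable set \(X\). Hence \(X\subseteq\cl(T)\). The flat
\(\cl(T)\) of \(\A\) has a singleton \(z\). By \eqref{eq:span}, the colour
of \(z\) occurs in \(T\), so \(z\in T\). Thus \(z\) is a singleton of
\(X\).
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on the number of hyperplanes of
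\(\A=\A(\Sigma)\). The empty arrangement needs no argument. Otherwise,
Proposition~\ref{prop:stable}(i) provides an element \(e\) that is safe
in \(\A\). The deletion \(\A'=\A\setminus\{e\}\) is stable, so \(\pi'\) is
nice by Proposition~\ref{prop:stable}(iii). By
Lemma~\ref{lem:restriction}, the map \(\rho\) is a bijection and
\(\pi''\) is nice. The arrangements \(\A'\) and \(\A''\) are
signed-graphic and smaller than \(\A\). Hence \(\pi'\) and \(\pi''\) are
inductive factorizations, and therefore so is \(\pi\).
\end{proof}

\section{Freeness and the deletion criterion}\label{sec:free}

The corollary is deduced as in \cite[Section~5]{LWZ}. It says in
particular that Terao's conjecture, on the combinatorial nature of
freeness, holds for the lattices in question.

\begin{proof}[Proof of Corollary~\ref{cor:free}]
The recursion defining an inductive factorization depends only on the
intersection lattice. By Theorem~\ref{thm:main}, any arrangement with
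the lattice of \(\A(\Sigma)\) therefore has an inductive factorization
with part sizes \(|\pi_1|,\ldots,|\pi_r|\). An arrangement with an
inductive factorization is free \cite[Proposition~2.2]{JP}. The nonzero
roots of its characteristic polynomial are the part sizes \cite{Terao},
and they are also its nonzero exponents \cite[Theorem~4.137]{OT}.
\end{proof}

We close by explaining why the deletion step was proved directly. The
criterion in \cite[Proposition~3.4]{MMR}, quoted as
\cite[Proposition~2.2]{LWZ}, asserts for any arrangement that \(\pi'\)
and \(\pi''\) are nice whenever \(\pi\) is nice and \(\rho\) is a
bijection. If \(\rho\) is a bijection, then \(e\) is safe, so
Proposition~\ref{prop:stable}(iii) and Lemma~\ref{lem:restriction} prove
this for signed-graphic arrangements. That is the case needed for the
main theorem of \cite{LWZ}. The following example, based on the
classical fact that a Baer subplane meets every line, shows that the
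general statement fails in characteristic \(3\). We make no claim about
characteristic zero.

\begin{example}\label{ex:criterion}
Let \(\K\) be an algebraic closure of \(\F_3\), and view the nonzero
linear forms on \(\K^3\), up to scalars, as the points of a projective
plane. Let \(P\) be the set of the \(13\) points defined over \(\F_3\).
On each of the \(13\) lines defined over \(\F_3\), choose a point outside
\(P\) that is defined over \(\F_9\), and let \(Q\) be the set of chosen
points. Two of these lines meet in a point of \(P\), so each of them
contains exactly one point of \(Q\), and \(|Q|=13\).

Every other line defined over \(\F_9\) contains exactly one point of
\(P\). It contains at least one because its equation is an
\(\F_3\)-linear map \(\F_3^3\to\F_9\), which has a nonzero kernel. It
contains at most one because it is not defined over \(\F_3\).

Choose a point \(e\) on no line defined over \(\F_9\), and let
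\(\A=\{e\}\cup P\cup Q\) and \(\pi=(\{e\},P,Q)\). Condition (N1) holds by
the choice of \(e\). Each line of \(\A\) through \(e\) has just two
elements, every other line of \(\A\) has a singleton by the above, and
\(e\) is a singleton of \(\A\). So \(\pi\) is nice, and the restriction
map \(\rho\) at \(e\) is a bijection. However, \(\pi'=(P,Q)\) has no part
of size one and is not nice.
\end{example}

\section*{Declaration on the use of AI}

This note was written by an AI system. None of its arguments relies on
a computer calculation.

\end{document}
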